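# Bifocal homoclinic orbits near a nilpotent singularity: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and what is new

The main theorem of Barrientos, Ibáñez and Rodríguez [BIR, Theorem B] says that every generic unfolding of the nilpotent singularity of codimension four in $\mathbb R^4$ has a bifurcation hypersurface of bifocal homoclinic orbits. Theirs is the simplest proof I know, although I could not search the literature. After rescaling to $u''''+Pu''+u=u^2$, it uses:

- the Amick–Toland existence theorem [AT], which rests on the Hofer–Toland theory of indefinite Hamiltonians;
- the transversality theorem of Buffoni, Champneys and Toland [BCT];
- exponential dichotomies, Lin's method and four Melnikov integrals.

**Section 3 proves the theorem without any of these.** A one-paragraph maximization gives a positive pulse. Positivity alone gives its nondegeneracy, through a Volterra equation. The implicit function theorem then gives the hypersurface. The finer diagram of [BIR, Theorem 4.1] follows too, and their extra hypothesis $\kappa\ne0$ is not needed.

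The companion result [BIR, Theorem C] concerns Bykov cycles in $\mathbb R^3$. Its proof imports a heteroclinic orbit from [IR] and evaluates three integrals in floating-point arithmetic. **Section 4 proves this result as well.** It constructs the orbit directly and replaces the numerical integration by polynomial identities. Section 4 is not needed for the main theorem.

**Credit for methods.** The normal form and scaling follow [DIR]. Variational constructions of the pulse are known [Bu], and the compactness argument is that of Brezis and Lieb [BL]. Deducing simplicity from positivity is in the spirit of Leighton and Nehari [LN]. Continuation with a phase condition is standard [Be]. Shooting for odd solutions of the third-order equation appears in [T].

## 2. Statements and scaling

Let $X_\mu$, $\mu\in\mathbb R^n$, be a $C^\infty$ family of vector fields on $\mathbb R^n$. Assume that $X_0(0)=0$, with linear part $\sum_{k<n}x_{k+1}\partial/\partial x_k$.

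Put $x=x_1$ and take $x,X_\mu x,\dots,X_\mu^{n-1}x$ as new coordinates $x_1,\dots,x_n$. The family becomes a scalar equation
$$x^{(n)}=f(x_1,\dots,x_n,\mu),\qquad x_k=x^{(k-1)}.$$
The singularity has *codimension $n$* if $\partial_1^2f(0,0)\neq0$. Multiplying $x$ by a constant and translating it by a smooth function of $\mu$, we arrange that $\partial_1^2f(0,0)=2$ and $\partial_1f(0,\mu)=0$.

The unfolding is *generic* if $\mu\mapsto(f,\partial_2f,\dots,\partial_nf)(0,\mu)$ is a local diffeomorphism. With these quantities as parameters, Taylor's formula gives
$$x^{(n)}=\mu_1+\sum_{k=2}^n\mu_kx_k+x_1^2+\sum_{i,j}h_{ij}(x_1,\dots,x_n,\mu)\,x_ix_j,\qquad h_{11}(0,0)=0,$$
with smooth $h_{ij}$. Every generic unfolding in the sense of [BIR] has this form.

**Theorem B.** *For $n=4$, every generic unfolding has a smooth bifurcation hypersurface, with $\mu=0$ in its closure, of homoclinic orbits to equilibria with nonreal eigenvalues $\rho_k\pm i\omega_k$, $k=1,2$, where $\rho_1<0<\rho_2$.*

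A *topological Bykov cycle* consists of two saddle-foci in $\mathbb R^3$ of different indices and two connecting orbits. One orbit lies in both one-dimensional invariant manifolds. Along the other, the two-dimensional manifolds cross: their local traces on a cross-section meet at an isolated point and change sides there.

**Theorem C.** *For $n=3$, every generic unfolding has a smooth bifurcation curve of topological Bykov cycles issuing from $\mu=0$.*

For both proofs, fix $a>0$ and set
$$x(t)=\varepsilon^ny(\varepsilon t),\qquad \mu_1=-a^2\varepsilon^{2n},\qquad \mu_k=\varepsilon^{n-k+1}\nu_k\quad(k\ge2).$$
The map $(\nu,\varepsilon)\mapsto\mu$ is a diffeomorphism from $\{\varepsilon>0\}$ onto $\{\mu_1<0\}$. Writing $\mathbf y=(y,\dots,y^{(n-1)})$, we get
$$y^{(n)}=y^2-a^2+\sum_{k=2}^n\nu_ky^{(k-1)}+\varepsilon R(\mathbf y,\nu,\varepsilon).\tag{1}$$
The remainder is $\sum\varepsilon^{i+j-2}h_{ij}y^{(i-1)}y^{(j-1)}$, which is smooth and vanishes at $\varepsilon=0$. So $R$ is smooth on any given bounded set of $(\mathbf y,\nu)$ for small $|\varepsilon|$.

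Below, $D=d/dt$ and $H^k=H^k(\mathbb R)$. Integrals without limits are over $\mathbb R$.

## 3. Proof of Theorem B

Take $n=4$ and $a=1/2$. Equation (1) has a smooth family of equilibria $y=-\frac12+O(\varepsilon)$. Moving them to the origin gives
$$u''''-\nu_4u'''-\nu_3u''-\nu_2u'+u-u^2-\varepsilon R(\mathbf u,\nu,\varepsilon)=0,\tag{2}$$
with a new smooth $R$ that vanishes at $\mathbf u=0$. At the *base point* $(\nu_2,\nu_3,\nu_4,\varepsilon)=(0,2,0,0)$, this is
$$(1-D^2)^2u=u^2.\tag{3}$$
The inverses of $1-D^2$ and $(1-D^2)^2$ are convolution with the positive kernels
$$G(t)=\tfrac12e^{-|t|},\qquad K(t)=\tfrac14(1+|t|)e^{-|t|}.$$

### 3.1. A positive pulse

**Lemma 1.** *Equation (3) has a positive solution $U$ that belongs to every $H^k$.*

*Proof.* Give $H^2$ the Hilbert norm
$$\|u\|^2=\int(u-u'')^2=\int(u^2+2u'^2+u''^2),$$
and let $S=\sup_{\|u\|=1}\int u^3\in(0,\infty)$. Replacing $u$ by $G*|u-u''|\ge|u|$ preserves the norm, so there is a maximizing sequence $u_j\geq0$. Since $\int u_j^3\le\max u_j$, we may translate so that $u_j(0)\ge S/2$. A subsequence converges weakly and locally uniformly to some $u\ge0$, with $\theta=\|u\|^2\in(0,1]$.

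Put $r_j=u_j-u$. Then $\|r_j\|^2\to1-\theta$. Also $ur_j\to0$ in $L^2$ by dominated convergence, so the cross terms in $\int(u+r_j)^3$ tend to zero. Therefore
$$S\le S\theta^{3/2}+S(1-\theta)^{3/2}.$$
This forces $\theta=1$, so $u_j\to u$ strongly and $u$ is a maximizer. Its Euler–Lagrange equation is $S(1-D^2)^2u=u^2$. Thus $U=u/S$ solves (3). The identity $U=K*U^2$ gives positivity and, by iteration, regularity. ∎

### 3.2. Positivity implies nondegeneracy

**Lemma 2.** *The kernel of $L=(1-D^2)^2-2U:H^4\to L^2$ is spanned by $U'$.*

*Proof.* Differentiating (3) gives $LU'=0$.

Let $Lv=0$. The pair $(U,v)$ and its first three derivatives solve an autonomous system in $\mathbb R^8$. They tend to its origin as $t\to\pm\infty$, and the eigenvalues there are $\pm1$. By the stable manifold theorem, $|U|+|v|=O(e^{-3|t|/4})$. Hence
$$\ell(v)=\int e^sU(s)v(s)\,ds$$
is a well-defined linear functional on $\ker L$. It suffices to show that $\ell$ is injective.

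Suppose $\ell(v)=0$. Then, for a constant $c$,
$$\int\tfrac14(1+t-s)e^{-(t-s)}\,2U(s)v(s)\,ds=ce^{-t}.$$
Changing the sign of $v$ if necessary, assume $c\geq0$. Subtract this identity from $v=K*(2Uv)$. The two integrands agree for $s\le t$, so $\phi=e^tv$ satisfies
$$\phi(t)=c+\int_t^\infty k(s-t)U(s)\phi(s)\,ds,\qquad k(r)=e^{-r}(r\cosh r-\sinh r).\tag{4}$$
Note that $0\le k(r)\le r$ for $r\ge0$.

Fix a half-line $[t_0,\infty)$. There the kernel of the Volterra operator $V$ in (4) lies between $0$ and $m(s)=(s-t_0)U(s)$. Both $m$ and $m\phi$ are integrable there. So $\phi$ is bounded, and $\|V^j\|\le\|m\|_1^j/j!$ in the supremum norm. Iterating (4) gives
$$\phi=c\sum_{j\ge0}V^j1\ge0.$$
Since $t_0$ is arbitrary, $v\ge0$ on $\mathbb R$. Now $\ell(v)=0$ and $U>0$ imply $v=0$. ∎

### 3.3. The hypersurface

Let $E=\{u\in H^4:\int uU'=0\}$, which contains $U$. Near $U$ and the base point, the left side of (2) defines a smooth map $F:E\times\mathbb R^4\to L^2$. To see this, write $R=\sum_{j=0}^3u^{(j)}R_j(\mathbf u,\nu,\varepsilon)$ with smooth $R_j$, and use $H^1\subset L^2\cap C_b$.

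The derivative of $F$ with respect to $(u,\nu_2)$ at that point is
$$E\times\mathbb R\to L^2,\qquad(v,\alpha)\mapsto Lv-\alpha U'.$$
It is Fredholm of index zero, because $L$ is a compact perturbation of the isomorphism $(1-D^2)^2$ and $E$ has codimension one. It is also injective. Indeed, pairing $Lv=\alpha U'$ with $U'$ gives $\alpha=0$, and then Lemma 2 gives $v=0$. So it is an isomorphism.

The implicit function theorem yields a smooth hypersurface
$$\mathcal H:\quad\nu_2=\Phi(\nu_3,\nu_4,\varepsilon)$$
through the base point, along which (2) has a solution $u\in H^4$ close to $U$. This solution is nonzero and $\mathbf u(t)\to0$ as $t\to\pm\infty$, so it is homoclinic.

Conversely, every function $H^4$-close to $U$ has a small translate in $E$, since $\int U'^2\ne0$. Thus $\mathcal H$ is locally exactly the set on which the pulse persists.

At $\varepsilon=0$, multiply (2) by $u'$ and integrate:
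$$\nu_2\int u'^2=\nu_4\int u''^2.\tag{5}$$
In particular, $\Phi(\nu_3,0,0)=0$. So $\mathcal H$ contains $(0,2\cos2\vartheta,0,0)$ for small $\vartheta>0$. At this point the characteristic polynomial is $r^4-2\cos(2\vartheta)r^2+1$, with roots
$$\pm\cos\vartheta\pm i\sin\vartheta.$$
The equilibrium is therefore a bifocus throughout a neighbourhood of this point in $\mathcal H$. The part of that neighbourhood with $\varepsilon>0$ maps to the required hypersurface in $\mu$-space. As $\varepsilon\to0$, the parameter $\mu$ tends to $0$ and the orbit shrinks to the singularity. **This proves Theorem B.** ∎

### 3.4. The finer bifurcation diagram

At the base point, the characteristic polynomial $Q$ has the coprime factors $(r\mp1)^2$. Nearby it therefore factors smoothly as
$$Q(r)=\big((r-c_+)^2-\Delta_+\big)\big((r-c_-)^2-\Delta_-\big),\qquad c_\pm\approx\pm1.$$
At the base point, the parameter differential of $Q(\pm1)$ is $-4\,d\Delta_\pm$. For $\varepsilon=0$ we also have $Q(\pm1)=2-\nu_3\mp(\nu_2+\nu_4)$. By (5), on the tangent space to $\mathcal H\cap\{\varepsilon=0\}$ at the base point,
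$$4\,d\Delta_\pm=d\nu_3\pm\left(1+\frac{\int U''^2}{\int U'^2}\right)d\nu_4.$$
Hence $(\Delta_+,\Delta_-,\varepsilon)$ are local coordinates on $\mathcal H$.

The double-eigenvalue surfaces $\Delta_\pm=0$ thus meet transversally along a curve. They divide $\mathcal H$ into focus–focus, focus–node, node–focus and node–node regions. All these sets are transverse to $\varepsilon=0$. This is [BIR, Theorem 4.1].

## 4. Proof of Theorem C

Take $n=3$, $a=120/11$ and $b=a-4$. An affine change $y=au+O(\varepsilon)$ places the two equilibria of (1) at $u=\pm1$ and gives
$$u'''-\nu_3u''-\nu_2u'-a(u^2-1)-\varepsilon R=0,\tag{6}$$
where $R$ vanishes at both equilibria. At $(\nu_2,\nu_3,\varepsilon)=(-b,0,0)$, this is
$$u'''+bu'=a(u^2-1).\tag{7}$$
Equation (7) is invariant under $u(t)\mapsto-u(-t)$. Its eigenvalues at $u=1$ are $2$ and $-1\pm i\omega$, where $\omega=\sqrt{a-1}$. Those at $u=-1$ are their negatives.

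### 4.1. The one-dimensional manifolds

Put $s=\tanh t$ and $z=1-s^2$, so that $s'=z$ and $z'=-2sz$. The Kuramoto–Tsuzuki solution [KT] is $p=(9s-11s^3)/2$, which runs from $1$ to $-1$. Differentiation gives
$$p'=\tfrac{33}2z^2-12z,\qquad p''=24sz-66sz^2,$$
and both sides of (7) equal $-12az+450z^2-330z^3$.

We use the following standard fact ([P]; see [KP, Chapter 3] for Sobolev spaces).

> Let $q$ be continuous, with limits at $\pm\infty$ approached exponentially. Suppose $r^3+br+q(\pm\infty)$ has no root on the imaginary axis and $n_\pm$ roots to its right. Then $D^3+bD+q:H^3\to L^2$ is Fredholm of index $n_--n_+$, and every function orthogonal to its range decays exponentially.

So the linearization $\mathcal L=D^3+bD-2ap$ has index $-1$. It satisfies $\mathcal Lp'=0$.

**Lemma 3.** *If $\psi\in L^2$ is orthogonal to $p'$, $p''$ and the range of $\mathcal L$, then $\psi=0$.*

*Proof.* Let $N$ be the space of polynomials $f(s)$ with $\int\psi(t)f(\tanh t)\,dt=0$. It contains $p'$ and $p''$. By exponential decay and a cutoff, $\int\psi\,\mathcal Lv=0$ whenever $v,\dots,v'''$ grow at most polynomially in $t$. We show that $N$ contains a polynomial of every degree.

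First,
$$\mathcal Ls^k=\big(120-k(k+1)(k+2)\big)s^{k+3}+\text{lower terms}.$$
This supplies every degree $\geq3$ except $7$. Degree $7$ is supplied by
$$\mathcal L(p'\log\cosh t)=p's''+3p''s'+(3p'''+bp')s,$$
whose leading coefficient is $\frac{33}2(2+12+60)$. Finally,
$$\mathcal L(3p+tp')=-6a-2bp',\qquad \mathcal Ls=2a+ap'-66z^2,$$
$$\mathcal Lz=-96sz^2,\qquad \mathcal L1=2as-120sz.$$
The first line and $p'\in N$ give successively $1,z^2,z\in N$. The second line and $p''\in N$ give $sz^2,sz,s\in N$. This supplies degrees $0$, $1$ and $2$.

Thus $N$ contains all polynomials, and Weierstrass's theorem gives $\psi=0$. ∎

Substitute $u=p+v$ in (6), with $v\in H^3$ and $\int vp'=0$. The resulting map into $L^2$ is smooth, by the argument of §3.3 on each half-line. Its derivative in $(v,\nu_2,\nu_3)$ is
$$(v,\alpha,\beta)\mapsto\mathcal Lv-\alpha p'-\beta p''.$$
This has index $-1-1+2=0$. The constraint on $v$ does not change the range of $\mathcal L$, so the derivative is onto by Lemma 3. It is therefore invertible. By the implicit function theorem, the connection $p$ persists exactly along a smooth curve $(\nu_2(\varepsilon),\nu_3(\varepsilon),\varepsilon)$.

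### 4.2. The two-dimensional manifolds

With $w=u-1$, equation (7) is equivalent to
$$w''+2w'+aw=aZ,\qquad Z'=2Z+w^2.\tag{8}$$
Once $Z$ is positive, it stays positive. We shoot with odd solutions $u$:
$$u(0)=u''(0)=0,\qquad u'(0)=\tfrac a2(1+\zeta),\qquad \zeta=Z(0)\in[-\tfrac12,0].$$

**Step 1: a bound.** Put $T=\pi/\omega$, $\lambda=e^{-T}<0.37$ and $g(t)=(a/\omega)e^{-t}\sin\omega t$. On $[0,T]$, the function $g$ is nonnegative and has integral $1+\lambda$. Variation of constants gives
$$w(t)=w_0(t)+\tfrac\zeta2g(t)+\int_0^tg(t-r)Z(r)\,dr,\tag{9}$$
$$w(t+T)=-\lambda w(t)+\int_0^Tg(T-r)Z(t+r)\,dr,\tag{10}$$
where $w_0=e^{-t}\big(\frac{a-2}{2\omega}\sin\omega t-\cos\omega t\big)$.

On $[0,T]$, the function $w_0$ rises from $-1$, has a single zero $t_0$, and peaks at $t_1=(\pi-\arctan\omega)/\omega>0.59$. With $M=11/12$, we have
$$w_0(t_1)=\tfrac12\sqrt a\,e^{-t_1}<M,\qquad\lambda+(1+\lambda)M/2<1.\tag{11}$$
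Set $\sigma(t)=1/2$ for $t<t_0$ and $\sigma(t)=M^2/2$ for $t\geq t_0$. We claim that, as long as $-\sigma\le Z\le0$,
$$-1<w\le0\quad(0<t\le t_0),\qquad |w|<M\quad(t\geq t_0).\tag{12}$$

On $[0,T]$, compare (9) with the constant cases $\zeta=Z=-\frac12$ and $\zeta=Z=0$. This gives $(w_0-1)/2\le w\le w_0$, and hence (12). For later times, use (10) inductively. It bounds $|w(t+T)|$ by $(1+\lambda)/2$ if $t<t_0$, and by $\lambda M+(1+\lambda)M^2/2$ otherwise. Both bounds are less than $M$.

**Step 2: a connection.** Let $A$ be the set of $\zeta$ for which $Z(t)<-\sigma(t)$ at some $t\geq0$. It is open in $[-\frac12,0]$ and does not contain $0$. It contains $-\frac12$, where $Z'(0)=0>Z''(0)$. Thus $\zeta_*=\sup A$ exceeds $-\frac12$ and is not in $A$.

The orbit of $\zeta_*$ satisfies $Z>-\sigma$ for all $t\ge0$. At a point of equality, (12) would give $Z'=-2\sigma+w^2<0$, putting $\zeta_*$ in $A$. The orbit also satisfies $Z\le0$, since otherwise all nearby $\zeta$ would lie outside $A$. In particular $\zeta_*<0$, the solution is global, and (12) holds.

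Since $Z$ is bounded,
$$Z(t)=-\int_0^\infty e^{-2r}w(t+r)^2\,dr.$$
By (10), the number $l=\limsup_{t\to\infty}|w|\le M$ satisfies $l\le\lambda l+(1+\lambda)l^2/2$. So $l=0$ by (11). Then $Z\to0$, and $w',w''\to0$ by (8). The odd solution $u$ therefore connects $-1$ to $1$, and $u>0$ for $t>0$.

**Step 3: crossing.** Use coordinates $(u',u'')$ on the cross-section $u=0$. Near our orbit, $W^s(1)$ cuts it in an analytic curve $\{d=0\}$, where $d$ is an analytic submersion.

Nearby orbits with $d\neq0$ pass close to the equilibrium and then follow one of its two unstable branches, according to the sign of $d$. On one branch $Z>0$. The other is $p$, along which $Z\to-2$. Choosing the sign of $d$ suitably, we have for $\zeta$ near $\zeta_*$
$$\zeta\in A\iff d<0.$$
Since $\zeta_*=\sup A$, the analytic restriction of $d$ to the axis $u''=0$ has a zero of finite odd order there.

The tangent to $\{d=0\}$ at this point is not parallel to the $u''$-axis. Otherwise the variational equation $v'''+bv'=2auv$ would have a nonzero solution with $v(0)=v'(0)=0$ that decays at $+\infty$ with its derivatives. That would give
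$$0=\Big[vv''-\tfrac12v'^2+\tfrac b2v^2\Big]_0^\infty=2a\int_0^\infty uv^2\,dt>0.$$
So the trace of $W^s(1)$ is a graph $u''=f(u')$, where $f$ has a zero of finite odd order $j$. By reversibility, the trace of $W^u(-1)$ is $u''=-f(u')$.

Both graphs depend smoothly on the parameters of (6). On a small fixed interval and for nearby parameters, their difference has opposite signs at the endpoints and a nonvanishing $j$-th derivative. By Rolle's theorem it has finitely many zeros, so it changes sign at an isolated one.

Thus the two-dimensional manifolds cross for all nearby parameters. Along the curve of §4.1, with small $\varepsilon>0$, both connections exist and form a topological Bykov cycle. **This proves Theorem C.** ∎

## References

- [AT] C. J. Amick, J. F. Toland, *European J. Appl. Math.* 3 (1992).
- [BCT] B. Buffoni, A. R. Champneys, J. F. Toland, *J. Dynam. Differential Equations* 8 (1996).
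- [Be] W.-J. Beyn, *IMA J. Numer. Anal.* 10 (1990).
- [BIR] P. G. Barrientos, S. Ibáñez, J. Á. Rodríguez, *Heteroclinic cycles arising in generic unfoldings of nilpotent singularities*, arXiv:1507.06249.
- [BL] H. Brezis, E. Lieb, *Proc. Amer. Math. Soc.* 88 (1983).
- [Bu] B. Buffoni, *Nonlinear Anal.* 26 (1996).
- [DIR] F. Drubi, S. Ibáñez, J. Á. Rodríguez, *J. Differential Equations* 239 (2007).
- [IR] S. Ibáñez, J. Á. Rodríguez, *J. Differential Equations* 208 (2005).
- [KP] T. Kapitula, K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves*, Springer, 2013.
- [KT] Y. Kuramoto, T. Tsuzuki, *Progr. Theoret. Phys.* 55 (1976).
- [LN] W. Leighton, Z. Nehari, *Trans. Amer. Math. Soc.* 89 (1958).
- [P] K. J. Palmer, *J. Differential Equations* 55 (1984).
- [T] W. C. Troy, *J. Differential Equations* 82 (1989).
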